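\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Ed}{\mathcal{E}}
\newcommand{\Cp}{\overline{\C^+}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\iprod}[2]{\langle#1,#2\rangle}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\bigast}{\mathop{\mbox{\Large$\ast$}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Sharp Conditions for Polynomial Stability of Semigroups Generated by Operator Matrices}
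\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N\times N$ operator matrices built from generators of polynomially stable semigroups and from couplings that are smoothing of prescribed fractional orders. We determine exactly which orders guarantee that small couplings preserve polynomial stability, both on Hilbert spaces and on Banach spaces. The couplings may have infinite rank, and the decay rate is that of the slowest block. For a triangular $2\times2$ matrix on a Hilbert space the condition is $\beta+\gamma\geq\min\{\alpha_1,\alpha_2\}$. We apply the results to two coupled damped wave equations.
\end{abstract}

\section{Introduction}

This paper concerns the semigroups generated by
\begin{equation}\label{eq:A}
A=\pmat{A_1&BC\\0&A_2}\qquad\text{and}\qquad A=\pmat{A_1&B_1C_2\\B_2C_1&A_2},
\end{equation}
and by larger matrices of the same kind. Each $A_k$ generates a bounded semigroup $T_k(t)$ that is polynomially stable~\cite{BEPS,BD,BT}, so that $\norm{T_k(t)A_k^{-1}}=O(t^{-1/\alpha_k})$. The couplings are smoothing, in the sense that $(-A_1)^\beta B$ and $C(-A_2)^\gamma$, or $(-A_k)^{\beta_k}B_k$ and $C_k(-A_k)^{\gamma_k}$, are bounded. We ask which exponents force the semigroup $T(t)$ generated by $A$ to be polynomially stable.

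Paunonen~\cite{Pau} gave the following sufficient conditions. On Hilbert spaces the triangular matrix is polynomially stable with exponent $\max\{\alpha_1,\alpha_2\}$ if
\begin{equation}\label{eq:old}
\beta/\alpha_1+\gamma/\alpha_2>1,
\end{equation}
and equality is allowed for couplings of finite rank. On Banach spaces~\eqref{eq:old} yields the slower rate $(\ln t/t)^{1/(\alpha_1+\alpha_2)}$. The full matrix is treated on Hilbert spaces and for small couplings. If both couplings have infinite rank, the requirement is $\beta_k,\gamma_k\geq\alpha_k$ for $k=1,2$. If both have finite rank, it is relaxed to
\begin{equation}\label{eq:oldfull}
\beta_k/\alpha_k+\gamma_l/\alpha_l\geq1\qquad\text{for all }k,l\in\{1,2\}.
\end{equation}
An example in~\cite{Pau} shows that the number $1$ in~\eqref{eq:old} cannot be lowered when $\alpha_1=\alpha_2$. For unequal exponents a single pair of modes suggests a different threshold.

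\begin{example}
Let $r\geq1$. The off-diagonal entry of the semigroup on $\C^2$ generated by
\[
\pmat{ir-r^{-\alpha_1}&r^{-\beta-\gamma}\\0&ir-r^{-\alpha_2}}
\]
has modulus $r^{-\beta-\gamma}\int_0^t\exp(-(t-s)r^{-\alpha_1}-sr^{-\alpha_2})\,ds$. Its supremum over $t$ is comparable to $r^{\min\{\alpha_1,\alpha_2\}-\beta-\gamma}$. This is bounded in $r$ precisely when $\beta+\gamma\geq\min\{\alpha_1,\alpha_2\}$.
\end{example}

We prove that this is the exact condition for triangular matrices on Hilbert spaces, whatever the rank of the coupling. For the full matrix the exact conditions are
\begin{equation}\label{eq:new}
\begin{gathered}
\beta_1+\gamma_2\geq\min\{\alpha_1,\alpha_2\},\qquad \beta_2+\gamma_1\geq\min\{\alpha_1,\alpha_2\},\\
\beta_1+\gamma_1+\beta_2+\gamma_2\geq\alpha_1+\alpha_2,\qquad \beta_k+\gamma_k\geq\alpha_k-1\quad(k=1,2).
\end{gathered}
\end{equation}
On Banach spaces the answer and the rate $t^{-1/\max\{\alpha_1,\alpha_2\}}$ are the same, except that the inequalities containing the minimum must be strict when $\alpha_1$ and $\alpha_2$ are positive and distinct. These statements are special cases of a characterization for $N\times N$ matrices with an arbitrary pattern of couplings. Under a strict inequality for the feedback loops, we also replace the smallness of the couplings by a spectral condition that is necessary and sufficient.

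We know of no later weakening of the conditions in~\cite{Pau}. The closest other results concern a single perturbed generator $A+BC$ on a Hilbert space. There $\beta+\gamma\geq\alpha$ is known to suffice for small perturbations of finite rank or of Hilbert--Schmidt type~\cite{Pau12,Pau14,BP}. Our case $N=1$ removes both this restriction and the Hilbert space assumption. The papers~\cite{NPS,FP} treat boundary couplings under other hypotheses, such as dissipativity or exponential stability of one block. Such couplings are not considered here.

The main difficulty is to show that $T(t)$ is bounded. We expand it in the Dyson--Phillips series, a standard route to preserving asymptotic properties (see, e.g.,~\cite{CP}), and split each term into dyadic frequency bands in the time variable. All factors of a term are then localized to the same band, so that smoothing in one subsystem compensates for slow decay in another. Frequency decompositions of semigroup orbits have been used to prove decay rates in, e.g.,~\cite{CS,DRV}. The square function estimate used on Hilbert spaces is a relative of the functional calculus bounds of Zwart~\cite{Zw} and of Haase and Rozendaal~\cite{HR}.

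Section~\ref{sec:back} contains estimates for a single semigroup, and Section~\ref{sec:main} states the main results. Sufficiency is proved in Section~\ref{sec:tri} for triangular matrices and in Section~\ref{sec:full} for full ones. Necessity follows from the examples in Section~\ref{sec:opt}. Section~\ref{sec:wave} treats the wave equations, and Section~\ref{sec:concl} closes the paper.

\section{Background on Polynomial Stability}\label{sec:back}

All spaces are complex, $R(\lambda,A)=(\lambda-A)^{-1}$, and $\Cp$ is the closed right half-plane. Integrals of operator-valued functions are taken in the strong sense, and $\hat f(\omega)=\int_\R e^{-i\omega t}f(t)\,dt$. We write $f\lesssim g$ if $f\leq Mg$ for a constant $M$ independent of the running variables, and $f\asymp g$ if $f\lesssim g\lesssim f$.

\begin{definition}
A strongly continuous semigroup $T(t)$ with generator $A$ is \emph{polynomially stable with $\alpha>0$} if it is bounded, $i\R\subset\rho(A)$, and $\norm{T(t)A^{-1}}\lesssim t^{-1/\alpha}$ for $t>0$. Polynomial stability with $\alpha=0$ means exponential stability.
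\end{definition}

We use two known facts about a bounded semigroup $T(t)$ on a Banach space. By~\cite[Thm.~1.1]{BD},
\begin{equation}\label{eq:BD}
\norm{T(t)R(1,A)}\to0\ \text{ as }t\to\infty\qquad\Longrightarrow\qquad i\R\subset\rho(A).
\end{equation}
If $0\in\rho(A)$ and $0\leq\theta\leq1$, the moment inequality~\cite[Thm.~II.5.34]{EN} gives
\begin{equation}\label{eq:moment}
\norm{(-A)^{-\theta}x}\lesssim\norm{x}^{1-\theta}\norm{A^{-1}x}^\theta .
\end{equation}

Fix an integer $n\geq3$. For $\tau>0$ and $t\in\R$ define
\[
h_\tau(t)=\tau^{-1}(1+\abs t/\tau)^{-n},\qquad h_\tau^+=1_{[0,\infty)}h_\tau .
\]
Then $\int h_\tau\leq1$, $\int\abs t h_\tau(t)\,dt\leq\tau$, and
\begin{equation}\label{eq:h}
h_\sigma*h_\tau\leq2^{2n+1}h_\tau\qquad(0<\sigma\leq\tau).
\end{equation}
Indeed, for $\abs t\leq\tau$ the convolution is at most $1/\tau\leq2^nh_\tau(t)$. For $\abs t\geq\tau$ it is at most $h_\sigma(t/2)+h_\tau(t/2)\leq2^{n+1}\tau^{n-1}\abs t^{-n}\leq 2^{2n+1}h_\tau(t)$.

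In the rest of this section $T(t)$ is polynomially stable with $\alpha\geq0$ on a Banach space $X$, and $\theta\geq0$ is fixed. Put $K(t)=T(t)(-A)^{-\theta}$ for $t\geq0$ and $K(t)=0$ for $t<0$. The operators
\[
Q_r=rAR(r,A)^2,\qquad r\geq1,
\]
will replace spectral projections onto frequencies of size $r$. Since $rR(r,A)$ and $AR(r,A)$ are uniformly bounded,
\begin{equation}\label{eq:Q}
\norm{Q_r}\lesssim1,\qquad\norm{A^{-1}Q_r}\lesssim r^{-1},\qquad\norm{AQ_r}\lesssim r .
\end{equation}

\begin{lemma}\label{lem:Q}
For every sufficiently large integer $L$ we have $\norm{K(t)Q_r^L}\lesssim r^{\alpha-\theta}h^+_{r^\alpha}(t)$ for $t\in\R$ and $r\geq1$.
\end{lemma}

\begin{proof}
Take an integer $L_1>\theta$. By~\eqref{eq:moment} and~\eqref{eq:Q}, $\norm{(-A)^{-\theta/L_1}Q_r}\lesssim r^{-\theta/L_1}$, and hence $\norm{(-A)^{-\theta}Q_r^{L_1}}\lesssim r^{-\theta}$. This settles the case $\alpha=0$. If $\alpha>0$, writing $T(t)Q_r=T(t)A^{-1}AQ_r$ gives
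\[
\norm{T(t)Q_r}\lesssim\min\{1,rt^{-1/\alpha}\}\lesssim(1+t/r^\alpha)^{-1/\alpha}.
\]
For an integer $L_2\geq n\alpha$ we get $\norm{T(t)Q_r^{L_2}}\leq\norm{T(t/L_2)Q_r}^{L_2}\lesssim(1+t/r^\alpha)^{-n}$. Every $L\geq L_1+L_2$ therefore works.
\end{proof}

For a Schwartz function $\phi$ we write $\phi_{(r)}(t)=r\phi(rt)$. The second term in the next estimate comes from the jump of $K$ at zero. It accounts for the number $-1$ in~\eqref{eq:new}.

\begin{lemma}\label{lem:loc}
Let $L\geq1$ be an integer and let $\phi$ be a Schwartz function such that $\hat\phi$ vanishes near $0$. For $t\in\R$, $r\geq1$ and $x\in X$,
\[
\norm{(\phi_{(r)}*K)(t)x}\lesssim\bigl(h_{1/r}*\norm{K(\cdot)Q_r^Lx}\bigr)(t)+r^{-1}h_{1/r}(t)\norm x .
\]
For $r=1$ this holds for every Schwartz function $\phi$.
\end{lemma}

\begin{proof}
For any Schwartz function $\zeta$ let $F_\zeta=\zeta_{(r)}*K$. Integration by parts gives
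\[
F_{\zeta'}(t)z=r^{-1}F_\zeta(t)Az+\zeta(rt)(-A)^{-\theta}z,\qquad z\in\Dom(A).
\]
Write $F\sim G$ if $\norm{F(t)-G(t)}\lesssim(1+r\abs t)^{-n}=r^{-1}h_{1/r}(t)$. The operators $V=rR(r,A)$ are uniformly bounded and satisfy $r^{-1}AV=V-I$ and $r^{-1}AV^2=Q_r$. The choices $z=Vx$ and $z=V^2x$ thus yield
\[
F_\zeta\sim F_{\zeta-\zeta'}V,\qquad F_{\zeta'}V^2\sim F_\zeta Q_r .
\]
Using the first relation $2L$ times, we obtain $F_\phi\sim F_{\tilde\phi}V^{2L}$ with $\tilde\phi=(1-d/dt)^{2L}\phi$.

If $\hat\phi$ vanishes near $0$, then $\tilde\phi$ is the $L$th derivative of a Schwartz function $\zeta$, and the second relation gives $F_\phi\sim F_\zeta Q_r^L$. If $r=1$, then $V^2=A^{-1}Q_1$, so $F_\phi\sim A^{-L}F_\zeta Q_1^L$ with $\zeta=\tilde\phi$. In both cases the claim follows from $\abs{\zeta_{(r)}}\lesssim h_{1/r}$.
\end{proof}

\begin{lemma}\label{lem:sq}
If $X$ is a Hilbert space, then $\sum_{j=0}^\infty\int_0^1\norm{T(s)Q_{2^j}x}^2\,ds\lesssim\norm x^2$ for $x\in X$.
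\end{lemma}

\begin{proof}
Let $\lambda=1+i\omega$ and $z=R(\lambda,A)x$. Since $Az=\lambda z-x$, we have
\[
Q_rz=A^{-1}Q_r(\lambda z-x)=\lambda^{-1}(AQ_rz+Q_rx).
\]
Apply~\eqref{eq:Q} to the first expression if $\abs\lambda\leq r$ and to the second otherwise. This gives
\[
\norm{Q_rz}\lesssim\min\Bigl\{\frac{\abs\lambda}{r},\frac r{\abs\lambda}\Bigr\}\norm z+\frac{\norm x}{\max\{r,\abs\lambda\}} .
\]
The sum over $r=2^j$ of the squared minimum is bounded uniformly in $\lambda$, and $\int_\R\max\{r,\abs\lambda\}^{-2}d\omega\leq4/r$. Using Plancherel's theorem twice, we find that the sum in the lemma is at most a constant times
\[
\sum_j\int_\R\norm{Q_{2^j}R(1+i\omega,A)x}^2d\omega\lesssim\int_\R\norm{R(1+i\omega,A)x}^2d\omega+\norm x^2\lesssim\norm x^2.\qedhere
\]
\end{proof}

The last estimate is essentially known, see~\cite[Lem.~2.3]{BT} and~\cite[Prop.~3.4]{RV}. We include the short proof.

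\begin{lemma}\label{lem:res}
For $\lambda\in\Cp$ we have $\norm{R(\lambda,A)(-A)^{-\theta}}\lesssim(1+\abs\lambda)^{\max\{\alpha-\theta,-1\}}$.
\end{lemma}

\begin{proof}
Let first $\theta=0$. The case $\alpha=0$ is clear. If $\alpha>0$, choose $t\asymp(1+\abs\lambda)^\alpha$ such that $(1+\abs\lambda)\norm{T(t)A^{-1}}\leq1/2$. The identity
\[
R(\lambda,A)=\int_0^te^{-\lambda s}T(s)\,ds+e^{-\lambda t}T(t)A^{-1}(\lambda R(\lambda,A)-I)
\]
then gives $\norm{R(\lambda,A)}\lesssim1+t$. The formula $R(\lambda,A)A^{-1}=\lambda^{-1}(A^{-1}+R(\lambda,A))$, used for $\abs\lambda\geq1$, carries the estimate from $\theta$ to $\theta+1$. The range $0<\theta<1$ follows from the cases $\theta=0,1$ and~\eqref{eq:moment}.
\end{proof}

\section{Stability Criteria for Operator Matrices}\label{sec:main}

From now on $A_k$ generates a semigroup $T_k(t)$ on a Banach space $X_k$, the semigroup $T_k(t)$ is polynomially stable with $\alpha_k\geq0$, and $\alpha=\max_k\alpha_k>0$.

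Let $Y$ be a Banach space. We say that $B\in\Lin(Y,X_k)$ has \emph{order} $\beta\geq0$ if its range lies in $\Dom((-A_k)^\beta)$, and we put $\norm B_\beta=\norm{(-A_k)^\beta B}$. We say that $C\in\Lin(X_k,Y)$ has \emph{order} $\gamma\geq0$ if $C(-A_k)^\gamma$ has a bounded extension, whose norm we denote by $\norm C_\gamma$. The latter holds under the assumption of~\cite{Pau} that $C^*$ maps into $\Dom((-A_k^*)^\gamma)$, and then $\norm C_\gamma\leq\norm{(-A_k^*)^\gamma C^*}$.

We begin with the two matrices in~\eqref{eq:A}, both with domain $\Dom(A_1)\times\Dom(A_2)$. Write $\mu=\min\{\alpha_1,\alpha_2\}$.

\begin{theorem}\label{thm:tri}
Let $B\in\Lin(Y,X_1)$ and $C\in\Lin(X_2,Y)$ have orders $\beta$ and $\gamma$ with $\beta+\gamma\geq\mu$. If $0<\mu<\alpha$ and $X_1,X_2$ are not both Hilbert spaces, assume $\beta+\gamma>\mu$. Then the triangular matrix in~\eqref{eq:A} generates a semigroup that is polynomially stable with $\alpha$.
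\end{theorem}

\begin{theorem}\label{thm:full}
Let $\beta_k,\gamma_k\geq0$ and $g_k=\max\{\alpha_k-\beta_k-\gamma_k,-1\}$. Assume
\begin{equation}\label{eq:cond2}
\beta_1+\gamma_2\geq\mu,\qquad\beta_2+\gamma_1\geq\mu,\qquad g_1+g_2\leq0 .
\end{equation}
If $0<\mu<\alpha$ and $X_1,X_2$ are not both Hilbert spaces, assume that the first two inequalities are strict. Then there is $\delta>0$ with the following property. Whenever $B_k$ and $C_k$ have orders $\beta_k$ and $\gamma_k$ and
\begin{equation}\label{eq:small}
\norm{B_1}_{\beta_1}\norm{C_1}_{\gamma_1}\norm{B_2}_{\beta_2}\norm{C_2}_{\gamma_2}<\delta,
\end{equation}
the full matrix $A$ in~\eqref{eq:A} generates a semigroup that is polynomially stable with $\alpha$. If $g_1+g_2<0$, then~\eqref{eq:small} can be replaced by $\Cp\subset\rho(A)$.
\end{theorem}

The conditions~\eqref{eq:cond2} are a restatement of~\eqref{eq:new}. Each set of hypotheses in the stability theorems of~\cite{Pau} implies those of Theorem~\ref{thm:tri} or~\ref{thm:full}. The improvement is strict even for equal exponents and couplings of finite rank. For instance, if $\alpha_1=\alpha_2=2$, then $\beta_1=\gamma_1=1/2$ and $\beta_2=\gamma_2=3/2$ satisfy~\eqref{eq:cond2} but not~\eqref{eq:oldfull}.

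We turn to the general case. Fix a set $\Ed\subset\{1,\dots,N\}^2$ of \emph{edges}, diagonal pairs being allowed, and exponents $\beta_{kl},\gamma_{kl}\geq0$ for $(k,l)\in\Ed$. On $X_1\times\dots\times X_N$ let
\begin{equation}\label{eq:AN}
A=A_0+D,\qquad A_0=\diag(A_1,\dots,A_N),\qquad D_{kl}=(-A_k)^{-\beta_{kl}}E_{kl}(-A_l)^{-\gamma_{kl}},
\end{equation}
where $E_{kl}\in\Lin(X_l,X_k)$ for $(k,l)\in\Ed$, and $D_{kl}=0$ for all other pairs. We denote the semigroup generated by $A$ by $T(t)$. A product $BC$ of operators of orders $\beta$ and $\gamma$ has the form of $D_{kl}$ with $\norm{E_{kl}}\leq\norm B_\beta\norm C_\gamma$.

A \emph{walk} of length $m\geq1$ is a sequence $\pi=(k_0,\dots,k_m)$ such that $(k_p,k_{p-1})\in\Ed$ for $p=1,\dots,m$. It is \emph{closed} if $k_m=k_0$, and a closed walk is a \emph{cycle} if $k_1,\dots,k_m$ are distinct. For a given walk we write $a_p=\alpha_{k_p}$, $E_p=E_{k_pk_{p-1}}$, $e(\pi)=\norm{E_1}\cdots\norm{E_m}$, and
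\[
\theta_0=\gamma_{k_1k_0},\qquad\theta_p=\beta_{k_pk_{p-1}}+\gamma_{k_{p+1}k_p}\quad(0<p<m),\qquad\theta_m=\beta_{k_mk_{m-1}} .
\]
Thus $\theta_p$ is the smoothing available at position $p$. A \emph{marking} of $\pi$ is a set $J$ with $\{0,m\}\subset J\subset\{0,\dots,m\}$. It records the positions at which the subsystem is in resonance. Let $J^c=\{0,\dots,m\}\setminus J$, and let $a_J\geq a_J'$ be the two largest terms of $(a_p)_{p\in J}$, counted with multiplicity. The \emph{weight} of the marked walk is
\begin{equation}\label{eq:w}
w(\pi,J)=\sum_{p\in J}(a_p-\theta_p)-\abs{J^c}-a_J .
\end{equation}
The conditions for Hilbert and Banach spaces are, respectively, the following.
\begin{itemize}
\item[(H)] Every marked walk satisfies $w(\pi,J)\leq0$.
\item[(B)] Condition (H) holds, and $w(\pi,J)<0$ whenever $0<a_J'<a_J$.
\end{itemize}
They depend only on $\Ed$ and the exponents. Lemma~\ref{lem:walk} reduces (H) to finitely many inequalities.

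\begin{theorem}\label{thm:N}
Assume either that \textup{(B)} holds, or that \textup{(H)} holds and all $X_k$ are Hilbert spaces. There is $\delta>0$, independent of the operators $E_{kl}$, such that $T(t)$ is polynomially stable with $\alpha$ whenever $e(\pi)<\delta$ for every cycle $\pi$.
\end{theorem}

If $\Ed$ has no cycles, there is no restriction on the size of the couplings. The restriction can also be removed when the loops have smoothing to spare. Define the \emph{gain} of a closed walk by
\[
g(\pi)=\max\{a_0-\theta_0-\theta_m,-1\}+\sum_{p=1}^{m-1}\max\{a_p-\theta_p,-1\}.
\]
We will see that (H) implies $g(\pi)\leq0$.

\begin{theorem}\label{thm:spec}
Assume either that \textup{(B)} holds, or that \textup{(H)} holds and all $X_k$ are Hilbert spaces. Suppose $g(\pi)<0$ for every closed walk. Then, for arbitrary $E_{kl}$, the semigroup $T(t)$ is polynomially stable with $\alpha$ if and only if $\Cp\subset\rho(A)$.
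\end{theorem}

The next theorem is the converse of Theorem~\ref{thm:N}.

\begin{theorem}\label{thm:opt}
Fix $\Ed$ and the exponents $\alpha_k,\beta_{kl},\gamma_{kl}$. If \textup{(B)} fails, there are Banach spaces $X_k$, generators $A_k$ of semigroups that are polynomially stable with $\alpha_k$, and bounded operators $E_{kl}$ such that $A_0+\varepsilon D$ generates an unbounded semigroup for every $\varepsilon>0$. If \textup{(H)} fails, one can take the $X_k$ to be Hilbert spaces, the $A_k$ normal, and the $E_{kl}$ of finite rank.
\end{theorem}

The proofs of Theorems~\ref{thm:tri} and~\ref{thm:full} show that their conditions on the exponents are exactly (H) and (B) for the two patterns in~\eqref{eq:A}. Hence those conditions cannot be weakened, and on Hilbert spaces nothing is gained by assuming finite rank. The case $N=1$ gives a perturbation theorem.

\begin{corollary}\label{cor:one}
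Let $A_1$ generate a semigroup on a Banach space that is polynomially stable with $\alpha>0$, and let $\beta,\gamma\geq0$ satisfy $\beta+\gamma\geq\alpha$. There is $\delta>0$ such that the semigroup generated by $A_1+BC$ is polynomially stable with $\alpha$ whenever $B$ and $C$ have orders $\beta$ and $\gamma$ and $\norm B_\beta\norm C_\gamma<\delta$. If $\beta+\gamma>\alpha$, the norm condition can be replaced by $\Cp\subset\rho(A_1+BC)$.
\end{corollary}

\section{Triangular Operator Matrices}\label{sec:tri}

In this section we estimate the contribution of a single walk to $T(t)$, for an arbitrary set $\Ed$. For triangular matrices there are only finitely many walks, so this completes the proof in that case.

For a walk $\pi$ put $K_p(t)=T_{k_p}(t)(-A_{k_p})^{-\theta_p}$ for $t\geq0$ and $K_p(t)=0$ for $t<0$, and define
\[
W_\pi=K_m*(E_mK_{m-1})*\dots*(E_1K_0).
\]
By the Dyson--Phillips formula~\cite[Thm.~III.1.10]{EN}, $T(t)=\sum_{m\geq0}S_m(t)$, where $S_0(t)=\diag(T_k(t))$ and $S_{m+1}(t)=\int_0^tS_0(t-s)DS_m(s)\,ds$. For $m\geq1$ the $(k,l)$ block of $S_m$ is the sum of $W_\pi$ over the walks of length $m$ with $k_0=l$ and $k_m=k$.

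To prove that $T(t)$ is polynomially stable with $\alpha$, it is enough to verify
\begin{equation}\label{eq:goal}
\sup_{t>0}\bigl(\norm{S(t)}+t^{1/\alpha}\norm{S(t)A_0^{-1}}\bigr)<\infty
\end{equation}
for $S=T$. Indeed, $A_0R(1,A)$ is then bounded because $\Dom(A)=\Dom(A_0)$, so~\eqref{eq:BD} gives $i\R\subset\rho(A)$. The required rate follows since $A_0A^{-1}$ is bounded. Note that $S_0$ satisfies~\eqref{eq:goal}.

We extend the definition~\eqref{eq:w} to all subsets $J\subset\{0,\dots,m\}$, with $a_J=\max_{p\in J}a_p$ and $a_\emptyset=-1$. A \emph{trail} is a walk that uses no edge twice. There are finitely many trails.

\begin{lemma}\label{lem:walk}
\begin{itemize}
\item[\textup{(a)}] Condition \textup{(H)} holds if and only if $w\leq0$ for all marked trails and $g\leq0$ for all closed trails.
\item[\textup{(b)}] Assume \textup{(H)}. If $J$ is not a marking, then $w(\pi,J)\leq-1$. Moreover, there is $\eta>0$ such that every weight is either $0$ or at most $-\eta$.
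\item[\textup{(c)}] If $g<0$ for all closed trails, then all sufficiently long walks satisfy $\sum_{p=1}^m\max\{a_p-\theta_p,-1\}\leq-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Say that position $p$ contributes $a_p-\theta_p$ if $p\in J$ and $-1$ otherwise. The total contribution is $w(\pi,J)+a_J$.

If $\pi$ is not a trail, choose $1\leq p<q\leq m$ with $(k_{p-1},k_p)=(k_{q-1},k_q)$ and $q-p$ minimal. Then $\pi'=(k_{p-1},\dots,k_{q-1})$ is a closed trail. Deleting the interior positions $p,\dots,q-1$ leaves a walk in which every remaining position keeps its values of $a$ and $\theta$. The total contribution of the deleted positions belongs to a fixed finite set and is at most $g(\pi')$. The deletion does not increase $a_J$. Repeating this step, we arrive at a trail.

This proves the sufficiency in (a). It also proves (c), since each deletion removes at most $\abs{\Ed}$ positions. For the necessity in (a), run through a closed walk $\pi$ exactly $\nu$ times, and mark the two ends and all positions with $a_p-\theta_p>-1$. The weight is $\nu g(\pi)+O(1)$ as $\nu\to\infty$, so (H) forces $g(\pi)\leq0$.

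Now assume (H), and suppose $J$ is not a marking. If $\abs J\leq1$, then $w(\pi,J)\leq-m\leq-1$. Otherwise restrict $\pi$ to the positions from $\min J$ to $\max J$. This produces a marked walk, removes at least one position outside $J$, and increases no $\theta_p$. The weight therefore increases by at least $1$, and so $w(\pi,J)\leq-1$.

Finally, the deletion procedure writes the weight of any marked walk as an element of one fixed finite set plus a sum of elements of a fixed finite subset of $(-\infty,0]$. Only finitely many such numbers lie in $[-1,0]$, which gives $\eta$.
\end{proof}

\begin{lemma}\label{lem:main}
Assume either that \textup{(B)} holds, or that \textup{(H)} holds and all $X_k$ are Hilbert spaces. There is $M\geq1$, independent of the operators $E_{kl}$, such that every walk $\pi$ of length $m$ satisfies
\[
\norm{W_\pi(t)}+t^{1/\alpha}\norm{W_\pi(t)A_{k_0}^{-1}}\leq M^me(\pi),\qquad t>0.
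\]
\end{lemma}

\begin{proof}
Choose $n\geq3$ with $n\alpha>1$. Only finitely many pairs $(k_p,\theta_p)$ occur among all walks. The lemmas of Section~\ref{sec:back} therefore apply with a common $L$ and common constants. Below, $M$ may increase from line to line, but it is independent of $\pi$, $J$, $j$, $t$ and the $E_{kl}$.

\emph{Step 1: Localization.}
Take a real Schwartz function $\chi$ with $\hat\chi=1$ on $[-1,1]$ and $\hat\chi=0$ outside $[-2,2]$. Put $\varphi_0=\chi$, $\psi_0=\chi_{(2)}$, and
\[
\varphi_j=(\chi-\chi_{(1/2)})_{(2^j)},\qquad\psi_j=(\chi_{(2)}-\chi_{(1/4)})_{(2^j)}\qquad(j\geq1).
\]
Then $\psi_j*\varphi_j=\varphi_j$, and $\varphi_0+\dots+\varphi_j=\chi_{(2^j)}$ is an approximate identity. Since $W_\pi$ is strongly continuous and polynomially bounded,
\begin{equation}\label{eq:LP}
W_\pi(t)x=\sum_{j=0}^\infty(\varphi_j*W_\pi)(t)x,\qquad x\in X_{k_0}.
\end{equation}
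The functions $K_p$ are bounded and vanish on $(-\infty,0)$, so Fubini's theorem gives
\begin{equation}\label{eq:fact}
\varphi_j*W_\pi=(\psi_j*K_m)*E_m(\psi_j*K_{m-1})*\dots*E_1(\varphi_j*K_0).
\end{equation}
Here $K_0$ is convolved with $\varphi_j$ and every other $K_p$ with $\psi_j$.

Write $r=2^j$ and $u_p=r^{a_p-\theta_p}h^+_{r^{a_p}}$. By Lemmas~\ref{lem:Q} and~\ref{lem:loc}, the norms of $\psi_j*K_p$ and $\varphi_j*K_p$ are pointwise at most $M(h_{1/r}*u_p+r^{-1}h_{1/r})$. We insert this into~\eqref{eq:fact}, expand, and combine the $m+1$ copies of $h_{1/r}$ by~\eqref{eq:h}. The result is
\begin{equation}\label{eq:maj}
\norm{(\varphi_j*W_\pi)(t)}\leq M^me(\pi)\sum_{J\subset\{0,\dots,m\}}H_{J,j}(t),\qquad H_{J,j}=r^{-\abs{J^c}}\,h_{1/r}*\bigast_{p\in J}u_p .
\end{equation}
The number $2^{m+1}$ of subsets can be absorbed into $M^m$, so we may treat each $J$ separately. Further applications of~\eqref{eq:h} give
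\begin{equation}\label{eq:H}
H_{J,j}(t)\leq M^mr^{w(\pi,J)}(1+t/r^{a_J})^{-n},\qquad t\geq0 .
\end{equation}

\emph{Step 2: Decay.}
Up to sign, $W_\pi(t)A_{k_0}^{-1}$ is obtained from $W_\pi(t)$ by replacing $\theta_0$ with $\theta_0+1$. This lowers the exponent $w(\pi,J)$ in~\eqref{eq:H} by $1$ if $0\in J$. If $0\notin J$, the exponent is already at most $-1$ by Lemma~\ref{lem:walk}(b). Since $a_J\leq\alpha$, we obtain
\[
\norm{W_\pi(t)A_{k_0}^{-1}}\leq M^me(\pi)\sum_{j=0}^\infty2^{-j}(1+2^{-j\alpha}t)^{-n}.
\]
Splitting the sum at $2^j=t^{1/\alpha}$ and using $n\alpha>1$ shows that it is $\lesssim t^{-1/\alpha}$.

\emph{Step 3: Boundedness under \textup{(B)}.}
Suppose first that some marking $J$ has $w(\pi,J)=0$ and $a_J'=0$. Then $0=w(\pi,J)=-\sum_{p\in J}\theta_p-\abs{J^c}$. Hence $J^c=\emptyset$, and at most one of $a_0,\dots,a_m$ is positive. Thus one $K_p$ is bounded and all the others decay exponentially, which gives $\norm{W_\pi(t)}\leq M^me(\pi)$ directly.

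In the remaining case we show that $\sum_jH_{J,j}(t)\leq M^m$ for every $J$, which suffices by~\eqref{eq:LP} and~\eqref{eq:maj}. If $w(\pi,J)<0$, this follows from~\eqref{eq:H} and Lemma~\ref{lem:walk}(b). If $w(\pi,J)=0$, then $J$ is a marking, and (B) gives $a_J'=a_J>0$. With $\tau=r^{a_J}$ we have
\[
H_{J,j}=\tau\,h_{1/r}*\bigast_{p\in J}h^+_{r^{a_p}},
\]
and at least two of the factors equal $h_\tau^+$. Their convolution is at most $\tau^{-2}\max\{t,0\}$. Convolution with any $h_\sigma^+$ preserves this bound, and convolution with $h_{1/r}$ turns it into at most $\tau^{-2}(1+t)$ for $t\geq0$. Combining this with~\eqref{eq:H} and $\tau\geq1$, we get
\[
H_{J,j}(t)\leq M^m\min\Bigl\{\frac{1+t}{2^{ja_J}},\frac{2^{ja_J}}{1+t}\Bigr\}.
\]
The sum of these minima over $j$ is at most $2/(1-2^{-a_J})$, and $a_J$ is one of finitely many positive numbers.

\emph{Step 4: Boundedness on Hilbert spaces under \textup{(H)}.}
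Let $x\in X_{k_0}$ and $y\in X_{k_m}$ be unit vectors. The adjoint semigroup $T_{k_m}(t)^*$ is polynomially stable with $a_m$. Let $Q_r$ and $\tilde Q_r$ be the operators of Section~\ref{sec:back} for $A_{k_0}$ and $A_{k_m}^*$, and set
\begin{align*}
v_0(s)&=\norm{K_0(s)Q_r^{L+1}x},& c_j&=\Bigl(\int_0^1\norm{T_{k_0}(s)Q_rx}^2ds\Bigr)^{1/2},\\
v_m(s)&=\norm{K_m(s)^*\tilde Q_r^{L+1}y},& d_j&=\Bigl(\int_0^1\norm{T_{k_m}(s)^*\tilde Q_ry}^2ds\Bigr)^{1/2}.
\end{align*}
Lemma~\ref{lem:sq} and the Cauchy--Schwarz inequality give $\sum_jc_jd_j\leq M$.

In~\eqref{eq:fact} we now estimate $(\varphi_j*K_0)(\cdot)x$ and $(\psi_j*K_m)(\cdot)^*y$ by Lemma~\ref{lem:loc} with $L+1$ in place of $L$. It follows that $\abs{\iprod{(\varphi_j*W_\pi)(t)x}{y}}$ satisfies the bound~\eqref{eq:maj} with $u_0,u_m$ replaced by $v_0,v_m$. Denote the resulting functions by $\tilde H_{J,j}$. If $J$ is not a marking, then $v_0\lesssim u_0$, $v_m\lesssim u_m$ and~\eqref{eq:H} give $\tilde H_{J,j}(t)\leq M^m2^{-j}$, which is summable.

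Let $J$ be a marking. For integers $l\geq0$ and $0\leq s\leq1$ we have
\[
K_0(l+s)Q_r^{L+1}x=K_0(l)Q_r^L\,T_{k_0}(s)Q_rx .
\]
Lemma~\ref{lem:Q} gives $\norm{v_0}_{L^2(l,l+1)}\lesssim u_0(l)c_j$, and since $r^{a_0}\geq1$,
\[
\sup_l\norm{v_0}_{L^2(l,l+1)}\lesssim r^{-\theta_0}c_j,\qquad\sum_l\norm{v_0}_{L^2(l,l+1)}\lesssim r^{a_0-\theta_0}c_j .
\]
The same bounds hold for $v_m$ with $a_m,\theta_m,d_j$. The Cauchy--Schwarz inequality on unit intervals yields
\[
\norm{v_0*v_m}_{L^1}\lesssim r^{a_0+a_m-\theta_0-\theta_m}c_jd_j,\qquad
\norm{v_0*v_m}_{L^\infty}\lesssim r^{\min\{a_0,a_m\}-\theta_0-\theta_m}c_jd_j .
\]
We also have $\norm{u_p}_{L^1}\leq r^{a_p-\theta_p}$ and $\norm{u_p}_{L^\infty}\leq r^{-\theta_p}$.

If $a_J=\max\{a_0,a_m\}$, we take the $L^\infty$ norm of $v_0*v_m$. Otherwise we take the $L^\infty$ norm of one $u_p$ with $p\in J$, $0<p<m$ and $a_p=a_J$. All other factors are estimated in $L^1$. In both cases Young's inequality gives
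\[
\tilde H_{J,j}(t)\leq M^mr^{w(\pi,J)}c_jd_j\leq M^mc_jd_j .
\]
Summing over $j$ and $J$, we obtain $\abs{\iprod{W_\pi(t)x}{y}}\leq M^me(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Here $\Ed=\{(1,2)\}$. The only walk is $\pi=(2,1)$, and its only marking has $a_J=\alpha$, $a_J'=\mu$ and $w(\pi,J)=\mu-\beta-\gamma$. The hypotheses are therefore (H) in the Hilbert case and (B) otherwise. By Lemma~\ref{lem:main}, $T=S_0+S_1$ satisfies~\eqref{eq:goal}.
\end{proof}

\section{Full Operator Matrices}\label{sec:full}

When $\Ed$ has cycles, the Dyson--Phillips series is infinite. We either sum it using the smallness of the couplings, or estimate its tail through the resolvent.

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Take $M$ from Lemma~\ref{lem:main} and put $\delta=(2NM)^{-N}$. Let $\Lambda\geq1$ be an upper bound for the norms $\norm{E_{kl}}$. From a walk $\pi$ of length $m$ we can remove cycles one at a time until no index is repeated. Each cycle has length at most $N$, and fewer than $N$ steps remain at the end. At least $m/N-1$ cycles are therefore removed, and
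\[
e(\pi)\leq\Lambda^N\delta^{m/N-1}=\Lambda^N\delta^{-1}(2NM)^{-m}.
\]
There are at most $N^{m+1}$ walks of length $m$. By Lemma~\ref{lem:main},
\[
\norm{S_m(t)}+t^{1/\alpha}\norm{S_m(t)A_0^{-1}}\leq N\Lambda^N\delta^{-1}2^{-m},\qquad m\geq1 .
\]
Summing over $m$ shows that $T$ satisfies~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
The spectral condition is clearly necessary. Assume that it holds, and write $R_0=R(\lambda,A_0)$ for $\lambda\in\Cp$. Each block of $(R_0D)^m$ is a sum, over walks of length $m$, of the products
\[
R(\lambda,A_{k_m})(-A_{k_m})^{-\theta_m}E_m\cdots R(\lambda,A_{k_1})(-A_{k_1})^{-\theta_1}E_1(-A_{k_0})^{-\theta_0}.
\]
By Lemmas~\ref{lem:res} and~\ref{lem:walk}(c), there is $m_0$ such that $P(\lambda)=(R_0D)^{m_0}$ satisfies $\norm{P(\lambda)}\lesssim(1+\abs\lambda)^{-1}$ on $\Cp$. Iterating $R(\lambda,A)=R_0+R_0DR(\lambda,A)$ gives, for every integer $q\geq1$,
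\begin{equation}\label{eq:tail}
R(\lambda,A)=\sum_{m<qm_0}(R_0D)^mR_0+\Phi(\lambda),\qquad\Phi(\lambda)=P(\lambda)^qR(\lambda,A).
\end{equation}

The case $q=1$ shows that $R(\lambda,A)$ is polynomially bounded where $\norm{P(\lambda)}\leq1/2$. By continuity it is bounded on the rest of $\Cp$, which is a bounded set. Derivatives of a resolvent are multiples of its powers. Hence there is $\kappa\geq0$ such that the derivatives of $P$ and $R(\cdot,A)$ of orders $0,\dots,n$ are $O((1+\abs\lambda)^\kappa)$ on $\Cp$.

In each term of a derivative of $\Phi$ of order at most $n$, at least $q-n$ factors $P$ are not differentiated. For a fixed $q\geq n+2+(n+1)\kappa$ we thus have
\[
\norm{\Phi^{(l)}(\lambda)}\lesssim(1+\abs\lambda)^{-2},\qquad\lambda\in\Cp,\quad0\leq l\leq n .
\]
By~\eqref{eq:tail}, $\Phi$ is the Laplace transform of $V(t)=T(t)-\sum_{m<qm_0}S_m(t)$ for large $\re\lambda$. Laplace inversion and Cauchy's theorem give $V(t)=\frac1{2\pi}\int_\R e^{i\omega t}\Phi(i\omega)\,d\omega$ for $t>0$. This formula and $n$ integrations by parts yield $\norm{V(t)}\lesssim(1+t)^{-n}$. Since $n\alpha>1$, the function $V$ satisfies~\eqref{eq:goal}. So does each $S_m$ by Lemma~\ref{lem:main}, and hence so does $T$.
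\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Here $\Ed=\{(1,2),(2,1)\}$, $\beta_{kl}=\beta_k$ and $\gamma_{kl}=\gamma_l$. The walks of length one have weights $\mu-\beta_1-\gamma_2$ and $\mu-\beta_2-\gamma_1$, with $a_J=\alpha$ and $a_J'=\mu$. A closed walk of length $m$ has gain $\frac m2(g_1+g_2)$. Thus (H) implies~\eqref{eq:cond2} by Lemma~\ref{lem:walk}(a), and (B) also implies the stated strict inequalities.

Conversely, assume~\eqref{eq:cond2}. Every walk alternates between $1$ and $2$, and an interior position $p$ contributes at most $g_{k_p}$ to the weight. If $m$ is odd, then $k_0\neq k_m$ and
\[
w(\pi,J)\leq\mu-\gamma_{k_0}-\beta_{k_m}+\tfrac{m-1}2(g_1+g_2)\leq0 .
\]
If $m$ is even, then $k_0=k_m=k$. The two ends contribute $2\alpha_k-\beta_k-\gamma_k\leq\alpha_k+g_k$, and $\alpha_k\leq a_J'$ because both ends are marked. Therefore
\[
w(\pi,J)\leq\tfrac m2(g_1+g_2)+\alpha_k-a_J\leq a_J'-a_J\leq0 .
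\]
This proves (H).

If $0<a_J'<a_J$, then $0<\mu<\alpha$. The weight is then negative for even $m$, and it is negative for odd $m$ if the first two inequalities in~\eqref{eq:cond2} are strict. So (B) holds under the Banach space hypotheses. For both cycles $e(\pi)$ is at most the product in~\eqref{eq:small}, and Theorems~\ref{thm:N} and~\ref{thm:spec} apply.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
Take $N=1$ and $\Ed=\{(1,1)\}$, and let $g_1=\max\{\alpha-\beta-\gamma,-1\}$. The walk of length $m$ has $w(\pi,J)\leq mg_1=g(\pi)$ and $a_J'=a_J$ for every marking. Thus (B) holds, and Theorems~\ref{thm:N} and~\ref{thm:spec} apply.
\end{proof}

\section{Examples on Optimality of the Conditions}\label{sec:opt}

The two examples in this section prove Theorem~\ref{thm:opt}. Both start from a marked walk $(\pi,J)$ that violates the relevant condition, and assign a separate space to each position of the walk.

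Suppose that for $p=0,\dots,m$ the operator $G_p$ generates a semigroup on $Z_p$ that is polynomially stable with $a_p$, and let $F_p\in\Lin(Z_{p-1},Z_p)$ for $p\geq1$. Put
\[
X_k=\bigoplus_{p:\,k_p=k}Z_p,\qquad A_k=\bigoplus_{p:\,k_p=k}G_p ,
\]
with $X_k=\C$ and $A_k=-1$ if the walk does not visit $k$. Let $E_{kl}$ act as $F_p$ on $Z_{p-1}$ whenever $(k_p,k_{p-1})=(k,l)$, and as zero on the other summands of $X_l$.

Then $A_0+\varepsilon D$ is bidiagonal with respect to $Z_0,\dots,Z_m$. The block of its semigroup from $Z_0$ to $Z_m$ is $\varepsilon^mW(t)$, where $W$ has the Laplace transform
\begin{equation}\label{eq:Gamma}
\Gamma(\lambda)=R(\lambda,G_m)(-G_m)^{-\theta_m}F_m\cdots F_1R(\lambda,G_0)(-G_0)^{-\theta_0},\qquad\re\lambda>0 .
\end{equation}
It suffices to choose the data so that $W$ is unbounded.

\begin{example}
Assume that (H) fails, so that $w(\pi,J)>0$ for some marked walk. Unmarking an interior position with $a_p-\theta_p\leq-1$ does not decrease the weight. We may therefore assume $a_p-\theta_p>-1$ for all interior $p\in J$.

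For $p\notin J$ let $Z_p=\C$, $G_p=-1$ and $b_p=1$. For $p\in J$ let $Z_p=\ell^2$ with standard basis $(e_l)_{l\geq1}$, and let
\[
G_pe_l=\lambda_{p,l}e_l,\qquad\lambda_{p,l}=i2^l-2^{-la_p},\qquad b_p=\sum_{l\geq1}l^{-1}e_l .
\]
These generators are normal. Their semigroups are polynomially stable with $a_p$, since $\sup_l2^{-l}\exp(-2^{-la}t)\lesssim t^{-1/a}$ for $a>0$. Let $F_p=\iprod{\cdot}{b_{p-1}}b_p$, so that all $E_{kl}$ have finite rank.

Take $r=2^j$ and $\lambda=r^{-a_J}+ir$. The number $\iprod{\Gamma(\lambda)e_j}{e_j}$ is a product of $m+1$ scalars, one for each position. For $p\in J$ we have $\abs{\lambda-\lambda_{p,j}}\asymp r^{-a_p}$, so the factors for $p=0,m$ have moduli $\asymp j^{-1}r^{a_p-\theta_p}$. An unmarked position gives $\abs{\lambda+1}^{-1}\asymp r^{-1}$. A marked interior position gives
\[
\sum_{l\geq1}\frac{(-\lambda_{p,l})^{-\theta_p}}{l^2(\lambda-\lambda_{p,l})}.
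\]
Here the term $l=j$ has modulus $\asymp j^{-2}r^{a_p-\theta_p}$. The other terms sum to $O(r^{-1})$, because $\abs{\lambda-\lambda_{p,l}}\geq r/2$ for $l\neq j$. As $a_p-\theta_p>-1$, the term $l=j$ dominates for large $j$. Consequently
\[
\re\lambda\,\norm{\Gamma(\lambda)}\gtrsim j^{-2m}2^{jw(\pi,J)}\to\infty\qquad(j\to\infty),
\]
and $W$ is unbounded.
\end{example}

It remains to treat the case where (H) holds and (B) fails. The next example uses the fact that dyadic Fourier decompositions are not unconditional in the supremum norm.

\begin{example}
Assume $w(\pi,J)=0$ and $0<a_J'<a_J$. Let $r_j=4^j$ and $I_j=(r_j,2r_j)$ for $j\geq1$. Let $Z_c$ be the space of functions $f$ with $\hat f\in C_c^\infty(\bigcup_jI_j)$, and let $Z$ be its closure in $C_0(\R)$. The translations $U(t)f=f(\cdot+t)$ form a strongly continuous group of isometries on $Z$.

We first construct the semigroups. Let $\Pi_j$ be the projection that keeps the frequencies in $I_1\cup\dots\cup I_j$, with $\Pi_0=0$. It is the Fourier multiplier $\zeta_0(\omega/r_j)$, where $\zeta_0\in C_c^\infty(-4,4)$ equals $1$ on $[0,2]$. Hence $\sup_j\norm{\Pi_j}<\infty$. For $a\geq0$ define
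\[
U_a(t)f=U(t)\sum_{j\geq1}\exp(-tr_j^{-a})(\Pi_j-\Pi_{j-1})f,\qquad f\in Z_c .
\]
The coefficients are monotone in $j$ and lie in $[0,1]$. Summation by parts shows that $U_a(t)$ extends to a bounded strongly continuous semigroup on $Z$. Its generator $G^{(a)}$ acts on $Z_c$ as the multiplier that equals $i\omega-r_j^{-a}$ on $I_j$. The space $Z_c$ is dense and invariant, and is therefore a core.

Choose $\zeta_1\in C_c^\infty(1/2,4)$ equal to $1$ on $[1,2]$, and let $R_j$ be the multiplier $\zeta_1(\omega/r_j)/(i\omega-r_j^{-a})$. The functions $u\mapsto\zeta_1(u)/(iu-s)$, $0\leq s\leq1$, have a common compact support and are bounded in $C^2$. Thus $\norm{R_j}\lesssim r_j^{-1}$. The bounded operator $\sum_jR_j$ inverts $G^{(a)}$ on $Z_c$, and hence is its inverse. For $a>0$ we obtain
\[
\norm{U_a(t)(G^{(a)})^{-1}}\lesssim\sum_jr_j^{-1}\exp(-tr_j^{-a})\lesssim t^{-1/a}.
\]
By~\eqref{eq:BD}, $U_a(t)$ is polynomially stable with $a$. This also holds for $a=0$, as $U_0(t)=e^{-t}U(t)$.

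Now take $Z_p=Z$ and $F_p=I$ for all $p$. Let $G_p=G^{(a_p)}$ for $p\in J$ and $G_p=-I$ for $p\notin J$. Suppose that $W$ is bounded. Then the operators
\[
M_\xi=\xi\int_0^\infty e^{-\xi t}U(-t)W(t)\,dt,\qquad\xi>0,
\]
are uniformly bounded. The resolvents and fractional powers of $G_p$ act on $Z_c$ as the corresponding multipliers. By~\eqref{eq:Gamma}, evaluated at $\xi+i\omega$ on the level of symbols, $M_\xi$ acts on $Z_c$ as the multiplier
\[
s_\xi(\omega)=\frac{\xi}{(\xi+1+i\omega)^{\abs{J^c}}}\prod_{p\in J}\frac{(r_j^{-a_p}-i\omega)^{-\theta_p}}{\xi+r_j^{-a_p}},\qquad\omega\in I_j .
\]

Since $w(\pi,J)=0$, we have
\[
\kappa:=\abs{J^c}+\sum_{p\in J}\theta_p=\sum_{p\in J}a_p-a_J\geq a_J'>0 .
\]
Fix $b\in(a_J',a_J)$ and put $\xi_j=r_j^{-b}$. Fix also $l\geq1$ and let $j\to\infty$. For the unique $p\in J$ with $a_p=a_J$, the denominator $\xi_j+r_{j+l}^{-a_p}$ is asymptotic to $\xi_j$. For every other $p\in J$ it is asymptotic to $r_{j+l}^{-a_p}$. The powers of $r_{j+l}$ cancel, and
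\[
s_{\xi_j}(r_{j+l}u)\to cu^{-\kappa}\quad\text{uniformly for }1<u<2,\qquad c=i^{-\abs{J^c}}\prod_{p\in J}(-i)^{-\theta_p}.
\]

As $u^{-\kappa}$ is not constant, there is a function $f$ with $\hat f\in C_c^\infty(1,2)$, $\int\hat f=0$ and $d=\frac1{2\pi}\int u^{-\kappa}\hat f(u)\,du\neq0$. Then $f(0)=0$, so $\abs{f(x)}\lesssim\min\{\abs x,\abs x^{-1}\}$. The functions
\[
f_{j,q}(x)=\sum_{l=1}^qf(r_{j+l}x)
\]
therefore belong to $Z_c$ and are bounded uniformly in $j$ and $q$. On the other hand,
\[
(M_{\xi_j}f_{j,q})(0)=\sum_{l=1}^q\frac1{2\pi}\int_1^2s_{\xi_j}(r_{j+l}u)\hat f(u)\,du\to qcd\qquad(j\to\infty).
\]
Since $\abs c=1$ and $q$ is arbitrary, this contradicts the uniform boundedness of $M_\xi$. Hence $W$ is unbounded, and Theorem~\ref{thm:opt} is proved.
\end{example}

\section{Coupled Wave Equations}\label{sec:wave}

On $\Omega=(0,\pi)^2$ with Dirichlet boundary conditions consider
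\begin{equation}\label{eq:wave}
\begin{aligned}
y_{tt}-\Delta y+a\,y_t&=Fz,\\
z_{tt}-\Delta z+(-\Delta)^{-1/2}z_t&=b\,y .
\end{aligned}
\end{equation}
Here $a,b\in L^\infty(\Omega)$ and $F\in\Lin(L^2(\Omega),H_0^1(\Omega))$. The function $a$ is nonnegative and bounded away from zero on a nonempty open set. Let $A_1$ and $A_2$ be the generators of the uncoupled equations on $X_1=X_2=H_0^1(\Omega)\times L^2(\Omega)$.

\subsection{The Two Subsystems}

The semigroup generated by $A_1$ is polynomially stable with $\alpha_1=2$, see~\cite[Thm.~2.3]{AL} and~\cite[Sec.~3]{BP}.

The second equation splits into modes $\ddot z+\omega^{-1}\dot z+\omega^2z=0$ with $\omega\geq\sqrt2$. The quantity
\[
V=\omega^2\abs z^2+\abs{\dot z}^2+\omega^{-1}\re(\bar z\dot z)
\]
lies between $3/4$ and $5/4$ times the energy $\omega^2\abs z^2+\abs{\dot z}^2$, and it satisfies $\dot V=-V/\omega$. On this mode $A_2^{-1}$ has norm $O(1/\omega)$. Hence $\norm{T_2(t)A_2^{-1}}\lesssim\sup_\omega\omega^{-1}e^{-t/(2\omega)}\lesssim1/t$, and we may take $\alpha_2=1$.

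\subsection{The Coupled System}

The system~\eqref{eq:wave} is governed by the full matrix in~\eqref{eq:A} with
\[
B_1f=(0,Ff),\qquad B_2f=(0,bf),\qquad C_k(f_1,f_2)=f_1\in L^2(\Omega).
\]
Since $C_kA_k(f_1,f_2)=f_2$, both $C_k$ have order $1$. The operator $B_1$ has order $1$, because $A_1B_1f=(Ff,-aFf)$, and $B_2$ has order $0$. Thus $\mu=1$, $\beta_1+\gamma_2=2$, $\beta_2+\gamma_1=1$ and $g_1=g_2=0$.

By Theorem~\ref{thm:full}, the system is polynomially stable with $\alpha=2$ whenever $\norm b_{L^\infty}\norm F$ is small enough. The energy of classical solutions is then $O(1/t)$. For the one-way coupling $F=0$ this holds for every $b\in L^\infty(\Omega)$. With these exponents $\beta_2/\alpha_2+\gamma_1/\alpha_1=1/2$, so neither~\eqref{eq:old} nor~\eqref{eq:oldfull} is satisfied.

\section{Conclusions}\label{sec:concl}

Conditions (H) and (B) describe exactly the smoothing exponents for which polynomial stability survives all small couplings of a given pattern, on Hilbert and Banach spaces respectively. When they hold, the coupled system keeps the decay rate of its slowest block. When they fail, even boundedness can be lost. If all loops have negative gain, the spectrum alone decides stability.

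We have not optimized the threshold $\delta$. Where the resolvent arguments of~\cite{Pau,BP} apply, they may give a larger value.

\end{document}
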